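\documentclass[12pt]{article}

\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}

\title{The ``Stark Effect of Competition'' in Random Matching Markets with Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a random marriage market, one extra agent is enough to give the short side nearly its best partners in every stable matching. The same is known for random assignment games. We show that this effect does not depend on how utility can be transferred. Each of $n$ firms and each of $n+1$ workers draw a set of possible contracts from an arbitrary distribution, which may describe discrete salaries, wage floors, taxes, income effects, or any correlation between the two parties' payoffs. In its worst stable outcome a typical firm has rank $O(\log n)$, and its expected rank is $O(\log^2 n)$. The constants are absolute, and the bounds extend to every imbalance. The second logarithm cannot be removed: in a market with a wage floor the expected rank is $\Omega(\log^2 n)$ in the worker-optimal outcome and $O(\log n)$ in the firm-optimal one.
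\end{abstract}

\section{Introduction} \label{sec:introduction}

The ``stark effect of competition'' is the finding of \citet{akl2017} that a random matching market with unequal sides is ruled by its short side. With $n$ firms, $n$ workers and uniformly random preferences, a firm's average rank of its partner is about $\log n$ in its best stable matching and about $n/\log n$ in its worst. Add one worker, and it is about $\log n$ in all of them. \citet{hr2014} obtained a counterpart for markets with freely transferable utility: one extra worker leaves almost the entire surplus to the firms.

Most labor markets lie between these two models. Salaries can be negotiated, but they come in steps, have floors, and are taxed, and a job that suits the firm may be either more or less likely to suit the worker. To our knowledge it has remained open whether the effect holds in such markets. This paper proves that it does, and determines the order of its strength in the worst case.

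Our setting is one-to-one matching with contracts. Every firm and worker have a \emph{bargaining set}, which lists the pairs of payoffs they can reach together. These sets are either finite, as in \citet{kc1982} and \citet{hm2005}, or continuous curves, as in \citet{dg1985}. They are drawn independently. Their distribution may depend on the size of the market and on the worker, provided that the highest payoff a firm can obtain from a worker is identically distributed across workers. We measure a firm's welfare by its \emph{rank}: one plus the number of workers from whom it could obtain more than its current payoff if they faced no competing offers. In a marriage market this is the usual rank.

The main result concerns the \emph{worst} stable outcome for the firms. With a single extra worker, a firm's rank in this outcome exceeds $\lambda\log n$ with probability $O\left(\frac{\log \lambda}{\lambda}\right)$ for $\lambda\ge2$, and its expected rank is $O(\log^2 n)$. Thus most firms do as well, up to a constant factor, as in the classical model. The expectation, however, can be larger than in that model, and we give a market in which it has order $\log^2 n$. In particular, the asymptotic equality of the best and worst average ranks, which holds in the uniform marriage market, fails once contracts are allowed.

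The existing arguments use special features of the two extreme models. The analysis of marriage markets relies on each proposal of a worker going to a fresh random firm. With contracts, a rejected worker returns to the same firm with better terms. The analysis of assignment games passes payoff bounds along alternating paths, and relies on one party's loss being the other's gain. We instead compare a firm to a hypothetical \emph{entrant}. Even after the entry, firms do not outnumber workers, so the entrant's best stable payoff is high. This is possible only if, at the workers' best payoffs in the original market, many workers would accept a contract that is good for a new firm. The difficulty is to show that they also have such contracts with an incumbent, whose bargaining sets helped determine those payoffs. We do so by deleting most of the incumbent's bargaining sets at random, and by showing that all the payoff vectors it can induce lie on a small number of monotone chains.

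\autoref{sec:related_work} discusses earlier work, and \autoref{sec:model} sets up the model. \autoref{sec:main} states and proves the main theorem. \autoref{sec:applications} derives consequences for ranks and for the division of the surplus. \autoref{sec:lower} proves the lower bound, and \autoref{sec:conclusion} lists some remaining questions.

\section{Related Work} \label{sec:related_work}

Stable matchings and assignment games go back to \citet{gs1962} and \citet{ss1971}. Models that lie between them were developed by \citet{ck1981}, \citet{kc1982}, \citet{roth1984}, \citet{dg1985} and \citet{hm2005}. We use two classical tools from this literature: the decomposition lemma \citep{gs1985,dg1985}, and the comparison of stable payoffs before and after entry \citep{mo1988}. We prove the versions we need.

For balanced random marriage markets, \citet{wilson1972} bounded the proposers' ranks by a coupon collector argument, and \citet{pittel1989} found the ranks on both sides. The results closest to ours are those of \citet{akl2017} on unbalanced markets, which were refined by \citet{pittel2019}. Simpler proofs are due to \citet{ct2019} and \citet{mpv2025}. In the uniform marriage model these papers give sharper conclusions than ours. Later work studies short preference lists \citep{kmq2020,ps2024}, tiers \citep{abstz2021}, and correlation among the preferences of agents on one side \citep{lee2016,gmm2019,wang2026}. In all of these, each pair has a single contract. Correlation between the two sides' preferences was studied by simulation in \citet{bk2010}.

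With transferable utility, \citet{hr2014} showed that for i.i.d.\ bounded productivities with a continuous positive density, the long side receives an $O\left(\frac{\log^2 n}{n}\right)$ share of the surplus. They handle the dependence between the matching and the productivities by proving an expansion property that holds for all matchings simultaneously. Claims~\ref{first} and~\ref{second} below also use union bounds that hold for all outcomes simultaneously, taken over chains of payoff vectors. \citet{kss2018} bound the size of the core in assignment markets with finitely many types. Finally, our random deletion step is a variant of the sampling argument of \citet{cs1989}.

\section{Model and Notation} \label{sec:model}

A market $M$ consists of a finite set of firms $F$, a finite set of workers $W$, and a \textbf{bargaining set} $Z_{fw}\subseteq\mathbb{R}^2$ for every firm $f$ and worker $w$. A point $(a,b)\in Z_{fw}$ is a \textbf{contract} that gives $a$ to the firm and $b$ to the worker. We allow two kinds of markets.
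\begin{enumerate}
\item In a \textbf{discrete} market, each $Z_{fw}$ is a finite, possibly empty, subset of $(0,\infty)^2$, and no agent gets the same payoff from two different contracts, whether with the same partner or with different ones.
\item In a \textbf{continuous} market, each $Z_{fw}$ is empty or is the graph of a continuous decreasing bijection from $\mathbb{R}$ to $\mathbb{R}$.
\end{enumerate}
Marriage markets are discrete markets with one contract per pair. Assignment games are continuous markets with $Z_{fw}=\{(a,b):a+b=\alpha_{fw}\}$.

An \textbf{outcome} $(\mu,u,v)$ consists of a one-to-one partial matching $\mu$ and nonnegative payoff vectors $u$ for the firms and $v$ for the workers. Unmatched agents get $0$, and $(u_f,v_w)\in Z_{fw}$ whenever $\mu(f)=w$. The outcome is \textbf{stable} if there are no $f$, $w$ and $(a,b)\in Z_{fw}$ with $a>u_f$ and $b>v_w$. In a stable outcome, every $(a,b)\in Z_{fw}$ satisfies
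\begin{equation} \label{eq:strict}
a>u_f \ \Longrightarrow\ b<v_w, \qquad\text{and}\qquad b>v_w \ \Longrightarrow\ a<u_f .
\end{equation}
Indeed, suppose that $a>u_f$ and $b=v_w$. In a discrete market $(a,b)$ would be the worker's own contract, forcing $a=u_f$. In a continuous market a nearby point of the curve would violate stability. The second implication is symmetric.

We rely on the following known fact. Every market has a \textbf{worker-optimal} stable outcome, in which each worker has her highest stable payoff and each firm its lowest, and a \textbf{firm-optimal} stable outcome, in which the reverse holds. See \citet{roth1984} and \citet{hm2005} for discrete markets, and \citet{dg1985} for continuous ones. (There an empty bargaining set is equivalent to a curve that misses the nonnegative quadrant.) When several matchings support the optimal payoffs, we take the first in a fixed order.

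The \textbf{ceiling} of a pair is the most that the firm can obtain from it,
\[ m_{fw}=\max\left(\{0\}\cup\{a:(a,b)\in Z_{fw},\ b\ge0\}\right). \]
Let $K_f(y)=|\{w:m_{fw}>y\}|$. The \textbf{rank} of $f$ in an outcome is $1+K_f(u_f)$.

A \textbf{random market} has $n\ge2$ firms and $N=n+k$ workers, where $k\ge1$. It is almost surely discrete or almost surely continuous, and we assume that
\begin{enumerate}
\item the sets $Z_{fw}$ are independent, and the distribution of $Z_{fw}$ does not depend on $f$, and
\item all the ceilings $m_{fw}$ have the same distribution, which has no atoms in $(0,\infty)$.
\end{enumerate}
The second assumption says that firms' preferences are idiosyncratic. For $y\ge0$ write $\rho(y)=\Prob(m_{fw}>y)$. Logarithms are natural, and $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{A stark effect of competition with contracts} \label{sec:main}

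The scale of the firms' ranks is
\[ s=\frac Nn\sum_{i=k}^{N}\frac1i . \]
It has order $1+\log(n/k)$ for $k\le n$, and order $1$ for $k\ge n$. In all cases $1\le s\le 2(1+\log N)$.

\begin{theorem} \label{th:main}
Let $R_f$ be the largest rank of firm $f$ over all stable outcomes of a random market. Then
\begin{enumerate}
\item $\displaystyle \Prob(R_f>r)\le C\,\frac sr\log\frac{er}{s}$ for every $r\ge s$, and
\item $\E[R_f]\le C s\log N$.
\end{enumerate}
\end{theorem}

The rank $R_f$ is attained in the worker-optimal outcome. We begin with three deterministic claims about stable outcomes. The first is the decomposition lemma.

\begin{claim} \label{decomposition}
Let $(\mu,u,v)$ and $(\mu',u',v')$ be stable outcomes of markets $M$ and $M'$ with the same workers. Let $F_0$ be a set of firms that belong to both markets and have the same bargaining sets in both. Put
\[ W^+=\{w:v_w>v'_w\},\qquad F^-=\{h\in F_0:u_h<u'_h\}. \]
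If no worker in $W^+$ is matched by $\mu$ to a firm outside $F_0$, then each of $\mu$ and $\mu'$ matches $W^+$ bijectively with $F^-$.
\end{claim}

\begin{proof}
A worker $w\in W^+$ has $v_w>0$, so $\mu$ matches her to some $h\in F_0$. Applying \eqref{eq:strict} in $M'$ to the contract $(u_h,v_w)$ gives $u_h<u'_h$. Thus $\mu$ maps $W^+$ injectively into $F^-$. A firm $h\in F^-$ has $u'_h>0$, so $\mu'$ matches it to some $w$. Applying \eqref{eq:strict} in $M$ to the contract $(u'_h,v'_w)$ gives $v'_w<v_w$. Thus $\mu'$ maps $F^-$ injectively into $W^+$, and both maps are bijections.
\end{proof}

The next claim says that an entrant must give its worker at least her best stable payoff from before the entry.

\begin{claim} \label{entry}
Let $v$ be the workers' payoffs in a stable outcome of $M$, and let $M'$ be obtained by adding a firm $g$. If $g$ is matched to $w$ in a stable outcome $(\mu',u',v')$ of $M'$, then $v'_w\ge v_w$.
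\end{claim}

\begin{proof}
Apply Claim~\ref{decomposition} with $F_0$ the set of firms of $M$. Every worker in $W^+$ is matched by $\mu'$ to a firm of $M$, so $w\notin W^+$.
\end{proof}

Now fix a firm $f$ and the bargaining sets of all other firms, and let the bargaining sets of $f$ vary, keeping the market of the same kind. For $w\in W$, let $\V_w$ be the set of all workers' payoff vectors that arise in a worker-optimal outcome in which $f$ is matched to $w$. Define $\V_\emptyset$ in the same way for outcomes in which $f$ is unmatched. These $N+1$ sets are determined by the firms other than $f$.

\begin{claim} \label{chains}
Each of these sets is a chain: any two of its vectors are comparable in the coordinatewise order.
\end{claim}

\begin{proof}
Let $(\mu,u,v)$ and $(\mu',u',v')$ be worker-optimal in markets $M$ and $M'$ that differ only in the bargaining sets of $f$, with $\mu(f)=\mu'(f)$. If this common partner is a worker $w$, assume without loss of generality that $v_w\le v'_w$. Then Claim~\ref{decomposition} applies with $F_0=F\setminus\{f\}$.

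Form an outcome of $M'$ by using the contracts of $\mu$ on $W^+\cup F^-$ and those of $\mu'$ elsewhere. Each worker $j$ now gets $\max(v_j,v'_j)$. A firm in $F^-$ has its payoff from $u$ and faces workers' payoffs of at least $v$. Every other firm, including $f$, has its payoff from $u'$ and faces workers' payoffs of at least $v'$. So the new outcome is stable in $M'$. Since $v'$ is worker-optimal, $W^+$ is empty, and $v\le v'$.
\end{proof}

We turn to the random market $M$. The following standard estimate lets us replace $K_f(y)$ by its mean $N\rho(y)$, even when $y$ depends on the market.

\begin{claim} \label{empirical}
Let
\[ D_f=\sup_{y\ge0}\ \max\{0,\ K_f(y)-2N\rho(y),\ N\rho(y)-2K_f(y)\}. \]
Then $\Prob(D_f>z)\le Ce^{-cz}$ for all $z\ge0$. In particular, $\E[D_f]\le C$.
\end{claim}

\begin{proof}
By the quantile transform we may write $K_f(y)=B(\rho(y))$, where $B(q)$ counts how many of $N$ independent uniform $[0,1]$ variables lie below $q$. We may assume $z\ge1$. If $B(q)-2Nq>z$, then $j=B(q)$ satisfies $j>z$ and $B(j/2N)\ge j$. For a fixed $j$, the Chernoff bound gives the latter event probability at most $(e/4)^{j/2}$. If $Nq-2B(q)>z$, then $j=\lfloor Nq\rfloor$ satisfies $j>z-1$ and $B(j/N)\le j/2$. For a fixed $j$, the latter event has probability at most $e^{-j/8}$. Sum over $j$.
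\end{proof}

Fix the firm $f$ for the rest of the proof. For $A\subseteq W$, let $M^A$ be the market obtained by replacing $Z_{fw}$ with the empty set for all $w\notin A$. Let $v^A$ be its worker-optimal payoff vector. Let $M^A+g$ be this market with an entrant $g$, whose bargaining sets are drawn independently from the same distributions as those of the other firms.

The next claim is the only place where we use that $k\ge1$. It adapts the coupon collector argument of \citet{wilson1972}.

\begin{claim} \label{coupon}
For every fixed $A$, the entrant's payoff $u_g$ in the firm-optimal outcome of $M^A+g$ satisfies $\E[K_g(u_g)]\le s$ and $\E[N\rho(u_g)]\le Cs$.
\end{claim}

\begin{proof}
Call the $n$ firms other than $f$ \emph{ordinary}. They are exchangeable, and $g$ is one of them.

Suppose first that the market is discrete, and run firm-proposing deferred acceptance one proposal at a time. A firm with no held proposal offers its best contract that has not yet been rejected, and each worker holds her best offer so far. The result is stable. Call the first proposal of an ordinary firm to a given worker an \emph{approach}. A firm $h$ that ends with payoff $y$ has approached every worker with $m_{hw}>y$. Firms do at least as well in the firm-optimal outcome, so there the sum of $K_h(u_h)$ over the ordinary firms is at most the number of approaches.

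At the start, reveal the bargaining sets of $f$ and the sorted ceilings of each ordinary firm, but not which worker has which ceiling. When $h$ makes an approach, reveal the worker $w$ and the set $Z_{hw}$. This information suffices to run the algorithm. The ceilings of $h$ are i.i.d., so given the past, $w$ is uniform among the workers that $h$ has not yet approached.

A worker who has received a proposal holds one from then on. Whenever a firm proposes, the number $j$ of such workers is at most $n$, since there are $n$ other firms. An approach then reaches a worker with no earlier proposal with probability at least $(N-j)/N$. Hence the expected number of approaches is at most
\[ \sum_{j=0}^{n}\frac{N}{N-j}=ns . \]

For a continuous market we discretize, as in \citet{ck1981}. Keep only the contracts whose firm's payoff is positive and has the form $m_{hw}-i\varepsilon$ for an integer $i\ge0$. Run the same algorithm, with workers accepting a payoff of zero and breaking ties in a fixed way. The bound $ns$ holds for every $\varepsilon$.

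For each realization of the market, let $\varepsilon$ run through a subsequence of $1,\frac12,\frac13,\dots$ along which the number of approaches tends to its lower limit, the matching is constant, and the payoffs converge. The limit outcome is stable: a contract that makes both parties strictly better off could be approximated by one on the grid, which would have been proposed and not rejected. A ceiling that exceeds an ordinary firm's limit payoff eventually exceeds its payoff along the subsequence, and so is counted by an approach. Fatou's lemma now bounds the expected sum of $K_h(u_h)$ in the firm-optimal outcome by $ns$.

In both cases exchangeability gives $\E[K_g(u_g)]\le s$. The second bound follows from $N\rho(u_g)\le2K_g(u_g)+D_g$ and Claim~\ref{empirical}.
\end{proof}

For a parameter $L\ge1$, let $A$ contain each worker independently with probability $1/L$, independently of all bargaining sets. Define
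\[ \beta_L(t)=\Prob(\rho(u_g)>t), \]
with $u_g$ as in Claim~\ref{coupon}. That claim and Markov's inequality give
\begin{equation} \label{eq:beta}
N\int_0^1\beta_L(t)\,dt\le Cs,\qquad \beta_L(t)\le\frac{Cs}{Nt}.
\end{equation}

Let $(\mu,u,v)$ be the worker-optimal outcome of $M$. We will bound $\Prob(\rho(u_f)>t)$ in terms of $\beta_L(t)$. Fix $t\in(0,\frac12]$. We may assume $t<\rho(0)$, since otherwise this probability is zero. Let $x>0$ be the smallest number with $\rho(x)=t$. Then $\rho(y)>t$ if and only if $y<x$, and $\Prob(m_{fw}\ge x)=t$.

Given a nonnegative vector $z$ of workers' payoffs, say that $w$ is \textbf{available} to firm $h$ at $z$ if $Z_{hw}$ contains a contract $(a,b)$ with $a\ge x$ and $b\ge z_w$. Raising $z$ can only make fewer workers available. By \eqref{eq:strict},
\begin{equation} \label{eq:low}
u_f<x \quad\Longrightarrow\quad \text{no worker is available to $f$ at $v$.}
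\end{equation}
For a fixed vector $z$, let $e^{-\ell_w(z)}$ be the probability that $w$ is not available to $f$ at $z$. Availability implies $m_{fw}\ge x$, so
\[ 0\le\ell_w(z)\le-\log(1-t)\le2t\le1 . \]
Each $\ell_w$ is nonincreasing in $z$. For $S\subseteq W$, write $\ell(z,S)=\sum_{w\in S}\ell_w(z)$. Then $e^{-\ell(z,S)}$ is the probability that no worker of $S$ is available at the fixed vector $z$.

We record two consequences. First, if no worker is available to the entrant at $v^A$, then $u_g<x$ by Claim~\ref{entry}. The entrant's bargaining sets are independent of $M^A$, so
\begin{equation} \label{eq:entrant}
\E\left[e^{-\ell(v^A,W)}\right]\le\beta_L(t).
\end{equation}
Second, let $w^*$ be the partner of $f$ under $\mu$, or a fixed worker if $f$ is unmatched. If $w^*\in A$, then $(\mu,u,v)$ is also a stable outcome of $M^A$. Therefore
\begin{equation} \label{eq:restrict}
w^*\in A\quad\Longrightarrow\quad v^A\ge v .
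\end{equation}

\begin{claim} \label{first}
For $L=2\log(N+1)$ and $0<t\le\frac12$,
\[ \Prob(\rho(u_f)>t)\le2e^3L\,\beta_L(t)+\frac1{N+1}. \]
\end{claim}

\begin{proof}
We split the event $u_f<x$ according to the size of $\ell(v,W)$.

Suppose first that $\ell(v,W)>L$. Condition on the firms other than $f$, and consider one of the chains $\V$ of Claim~\ref{chains}. For each $z\in\V$ with $\ell(z,W)>L$, the event that no worker is available to $f$ at $z$ has probability less than $e^{-L}$. These events increase along the chain. A chain in $\mathbb{R}^N$ is ordered by the sum of its coordinates, so their union is the union of an increasing sequence of them, and has probability at most $e^{-L}$. The vector $v$ lies on one of the $N+1$ chains. By \eqref{eq:low},
\[ \Prob\left(u_f<x,\ \ell(v,W)>L\right)\le(N+1)e^{-L}=\frac1{N+1}. \]

Next, condition on a realization of $M$ with $u_f<x$ and $\ell(v,W)\le L$. The mean of $\ell(v,A\setminus\{w^*\})$ is at most $1$, so this quantity is at most $2$ with probability at least $\frac12$. Independently, $w^*\in A$ with probability $1/L$. Thus with probability at least $1/(2L)$ we have both $w^*\in A$ and $\ell(v,A)\le3$. By \eqref{eq:low} and \eqref{eq:restrict}, the following event then occurs:
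\[ \mathcal{B}=\left\{\ell(v^A,A)\le3,\text{ and no worker outside $A$ is available to $f$ at $v^A$}\right\}. \]
It follows that $\Prob(u_f<x,\ \ell(v,W)\le L)\le2L\,\Prob(\mathcal{B})$.

Given $A$ and $M^A$, the sets $Z_{fw}$ with $w\notin A$ still have their original independent distributions. Hence
\[ \Prob(\mathcal{B})=\E\left[\mathbf{1}\{\ell(v^A,A)\le3\}\,e^{-\ell(v^A,W\setminus A)}\right]\le e^3\,\E\left[e^{-\ell(v^A,W)}\right]\le e^3\beta_L(t), \]
where the last step is \eqref{eq:entrant}.
\end{proof}

Claim~\ref{first} loses a factor of $\log N$, which is enough for the expected rank. For the typical rank we need to take $L$ much smaller. This is possible when $t$ is small, because $A$ then splits all the chains evenly at once.

\begin{claim} \label{second}
If $0<t\le\frac{1}{4\log(N+1)}$ and $1\le L\le2tN$, then
\[ \Prob(\rho(u_f)>t)\le L\left(e^3\beta_L(t)+e^{3-L}+\frac1{N+1}\right). \]
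\end{claim}

\begin{proof}
Given $M$, the event $w^*\in A$ has probability $1/L$. Using \eqref{eq:low} and \eqref{eq:restrict}, and conditioning on $A$ and $M^A$ as before, we get
\begin{equation} \label{eq:outside}
\Prob(u_f<x)=L\,\Prob(u_f<x,\ w^*\in A)\le L\,\E\left[e^{-\ell(v^A,W\setminus A)}\right].
\end{equation}

Condition on the firms other than $f$, and consider one of the chains $\V$. The vectors $(\ell_w(z))_{w\in W}$, for $z\in\V$, form a chain in $[0,2t]^W$. There is a vector $p\in[0,2t]^W$ that is comparable to all of them and has coordinate sum exactly $L$. To construct it, let $p^-$ be the coordinatewise supremum of those with sum at most $L$, or $0$ if there are none. Let $p^+$ be the infimum of those with sum greater than $L$, or $(2t,\dots,2t)$ if there are none. Then $p^-\le p^+$, the sum of $p^-$ is at most $L$, and the sum of $p^+$ is at least $L$. Take $p$ on the segment between them.

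The vector $p$ is independent of $A$. So $\sum_{w\in A}p_w$ is a sum of independent variables in $[0,2t]$, with total mean $1$. By the Chernoff bound, it exceeds $3$ with probability at most
\[ \left(\frac{e^2}{27}\right)^{1/(2t)}\le e^{-1/(2t)}\le\frac1{(N+1)^2}. \]
Thus, except with probability $1/(N+1)$, it is at most $3$ for all $N+1$ chains.

Suppose this holds. The vector $v^A$ lies on one of the chains, so $(\ell_w(v^A))_{w\in W}$ is below or above the corresponding $p$. In the first case $\ell(v^A,A)\le3$, and in the second $\ell(v^A,W\setminus A)\ge L-3$. In either case,
\[ e^{-\ell(v^A,W\setminus A)}\le e^3e^{-\ell(v^A,W)}+e^{3-L}. \]
Substituting in \eqref{eq:outside} and using \eqref{eq:entrant} proves the claim.
\end{proof}

\begin{proof}[Proof of \autoref{th:main}]
We start with the expectation. The set $A$ in Claim~\ref{first} has the same distribution for every $t$, so we may integrate that claim and use the first part of \eqref{eq:beta}:
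\begin{equation} \label{eq:mean}
\E[N\rho(u_f)]\le2N\int_0^{1/2}\Prob(\rho(u_f)>t)\,dt\le Cs\log N .
\end{equation}
Since $R_f\le1+2N\rho(u_f)+D_f$, Claim~\ref{empirical} gives the second part of the theorem.

For the first part, we show that for $r\ge s$,
\begin{equation} \label{eq:tail}
\Prob(N\rho(u_f)>r)\le C\,\frac sr\log\frac{er}s .
\end{equation}
We may assume $3s\le r\le N$, since the other cases are trivial. Put $t=r/N$, and note that $1/(N+1)\le s/r$.

If $t\le\frac1{4\log(N+1)}$, take $L=3+\log(r/s)$. As $r\ge3$ and $s\ge1$, we have $L\le2r=2tN$. Claim~\ref{second} and \eqref{eq:beta} give \eqref{eq:tail}.

Otherwise, apply Claim~\ref{first} at $\min(t,\frac12)$. Together with \eqref{eq:beta}, it bounds the probability by $C(s/r)\log(N+1)$. In this range
\[ \frac rs\ge\frac{N}{8(1+\log N)\log(N+1)}, \]
and so $\log(N+1)\le C\log(er/s)$. This gives \eqref{eq:tail} again.

Finally, for $r\ge4s$,
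\[ \Prob(R_f>r)\le\Prob\left(N\rho(u_f)>\frac r4\right)+\Prob\left(D_f>\frac r2-1\right). \]
The first term is bounded by \eqref{eq:tail}, and the second is at most $C/r$ by Claim~\ref{empirical}. For $s\le r<4s$ the bound holds by increasing $C$.
\end{proof}

\section{Applications} \label{sec:applications}

\subsection{Ranks}

\autoref{th:main} bounds each firm's worst rank, so it controls all stable outcomes simultaneously.

\begin{corollary} \label{cor:ranks}
Consider any sequence of random markets with $n\to\infty$, and let $\omega(n)\to\infty$. With probability tending to $1$, all but $o(n)$ firms have rank at most $\omega(n)s$ in every stable outcome. In particular, they have rank $O(\omega(n)\log n)$ for every $k\ge1$, and rank $O(\omega(n))$ when $k=\Omega(n)$.
\end{corollary}

\begin{proof}
By \autoref{th:main}, the expected fraction of firms with $R_f>\omega s$ is at most $C\log(e\omega)/\omega$. Apply Markov's inequality.
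\end{proof}

The corollary covers markets without any transfers. Let each pair draw its two utilities from a distribution on $(0,\infty)^2$ with atomless marginals. The two utilities may be independent, equal, exactly opposed, or dependent in any other way. In every case the short side's typical rank is $O(\log n)$, and its expected rank is $O(\log^2 n)$.

\subsection{Division of the surplus}

When ceilings are bounded, ranks translate into payoffs.

\begin{corollary} \label{cor:surplus}
Suppose that $m_{fw}\le1$, and that $\rho(y)\ge\gamma(1-y)$ for some $\gamma>0$ and all $y\in[0,1]$. Then, with the maximum taken over all stable outcomes,
\[ \E\left[\max\sum_{f\in F}(1-u_f)\right]\le\frac{C}{\gamma}\cdot\frac nN\,s\log N . \]
If also $b\le\kappa(1-a)$ for every contract with $a,b\ge0$, then $\E\left[\max\sum_{w}v_w\right]$ is at most $\kappa$ times this bound.
\end{corollary}

\begin{proof}
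The first maximum is attained in the worker-optimal outcome. We have $1-u_f\le\rho(u_f)/\gamma$, so \eqref{eq:mean} applies. For the second statement, sum $v_w\le\kappa(1-u_{\mu(w)})$ over the matched workers.
\end{proof}

For example, let a pair produce an output $\alpha_{fw}$ that is uniform on $[0,1]$. At wage $p$ the firm gets $\alpha_{fw}-p$ and the worker gets $\psi_{fw}(p)$, where $\psi_{fw}$ is an increasing bijection of $\mathbb{R}$ with $\psi_{fw}(0)=0$ and $\psi_{fw}(p)\le\kappa p$ for $p\ge0$. The function $\psi_{fw}$ can represent taxes or income effects. It may be random and correlated with $\alpha_{fw}$, and its distribution may depend on the worker. With one extra worker, the firms' expected total payoff is $n-O(\log^2n)$ and the workers' is $O(\kappa\log^2n)$, whichever stable outcome is selected. For $\psi_{fw}(p)=p$ this is, in expectation, the order obtained by \citet{hr2014}.

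\section{A lower bound} \label{sec:lower}

The results of \citet{akl2017} show that for $k=1$ the typical rank can have order $\log n$. We now show that the bound on the expected rank is also tight.

The example is a market with a wage floor. Both parties care about the same match quality, and money matters very little to the worker. Competition therefore cannot attract a worker who has a better match, but each worker can raise her wage until her firm is nearly indifferent between her and its next willing candidate.

\begin{theorem} \label{th:lower}
There are discrete random markets with $n$ firms, $n+1$ workers and i.i.d.\ bargaining sets in which a firm's expected rank is $\Omega(\log^2n)$ in the worker-optimal outcome and $O(\log n)$ in the firm-optimal outcome.
\end{theorem}

\begin{proof}
Let $T_{fw}$ be i.i.d.\ exponential with mean $1$, put $\delta=n^{-7}$, and set
\[ Z_{fw}=\left\{\left(e^{-T_{fw}-i/n},\ e^{-T_{fw}+i\delta}\right):i=0,1,\dots,n\right\}. \]
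We call $i$ the wage. The ceiling is $e^{-T_{fw}}$, so $\rho(e^{-y})=1-e^{-y}$ for $y\ge0$. The bound for the firm-optimal outcome is Claim~\ref{coupon}'s count of approaches, applied to the $n$ firms of $M$ itself. For the lower bound it suffices to construct one stable outcome with large ranks, since the worker-optimal outcome is no better for any firm.

Repeatedly match the remaining pair with the smallest $T_{fw}$. Let $(f_h,w_h)$ be the pair matched when $h$ firms remain, and put $\tau_h=T_{f_hw_h}$. Let $w_0$ be the worker left over, and put $\tau_0=\infty$. Then $\tau_n<\dots<\tau_1<\tau_0$.

For $l\ne h$, call $w_l$ a \emph{candidate} for $f_h$ if $T_{f_hw_l}<\tau_l$. By the greedy rule, a candidate has $l<h$ and $T_{f_hw_l}>\tau_h$. Let $S_h$ be the minimum of $1$ and the values $T_{f_hw_l}$ over all candidates. Give $w_h$ the largest wage $i$ with $\tau_h+i/n<S_h$, or wage $0$ if there is none. Then $f_h$ gets $e^{-y_h}$, where $y_h=\tau_h+i/n$ satisfies $y_h\ge S_h-1/n$, and $y_h<T_{f_hw_l}$ for every candidate $w_l$.

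With probability $1-O(n^{-2})$, any two of the $T_{fw}$ differ by more than $n\delta$. On this event the outcome is stable. Indeed, for $l\neq h$, worker $w_l$ prefers a contract with $f_h$ to her current position only if she is a candidate, and $f_h$ prefers its own contract to every contract with a candidate. Within a matched pair, a change of wage hurts one of the parties.

It remains to estimate $S_h$. By the memoryless property, $\tau_h-\tau_{h+1}$ is exponential with rate $h(h+1)$, where $\tau_{n+1}=0$. Hence $\E[\tau_h]\le1/h$. Given the greedy matching and the values $\tau_1,\dots,\tau_n$, the variables $T_{f_hw_l}-\tau_h$ for $l<h$ are independent exponentials with mean $1$. For $1/h\le y<1$, Jensen's inequality gives
\begin{align*}
\Prob(S_h>y)&=\E\left[\exp\left(-\sum_{l=0}^{h-1}\left(\min(\tau_l,y)-\tau_h\right)^+\right)\right]\\
&\ge\exp\left(-y-\sum_{l=1}^{h-1}\min\left(\frac1l,y\right)\right)\ \ge\ \frac{e^{-3}}{hy}.
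\end{align*}
In the last step, the terms with $l\le1/y$ sum to at most $1$, and the others to at most $1+\log(hy)$. Integrating over $y$, we get $\E[S_h]\ge e^{-3}(\log h)/h$, and so
\[ \sum_{h=1}^n\E[S_h]=\Omega(\log^2n). \]

Since $1-e^{-y}\ge y/2$ on $[0,1]$, we have $\rho(e^{-y_h})\ge(S_h-1/n)/2$. By the definition of $D_{f_h}$, the rank of $f_h$ is at least
\[ \frac N4\left(S_h-\frac1n\right)-\frac{D_{f_h}}2 . \]
Average over $h$ and take expectations. Claim~\ref{empirical} bounds the contribution of the last term by a constant, and the exceptional event contributes $O(1/n)$. The expected average rank in the worker-optimal outcome is therefore $\Omega(\log^2n)$, and by symmetry so is the expected rank of each firm.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

When firms' preferences are idiosyncratic, a single extra worker secures most firms a rank of order $\log n$, whatever form the bargaining takes. The form of bargaining matters for the minority of firms that have few willing candidates. \autoref{th:lower} shows that these firms can raise the expected rank by a factor of $\log n$, and \autoref{th:main} shows that this is the most they can do.

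Several questions remain. The lower bound uses many contracts per pair and a distribution that depends on $n$. We do not know whether the expected worst rank is $O(\log n)$ for every fixed distribution, or for every distribution with one contract per pair. We have also shown that the bound $s\log N$ is tight only for $k=1$.

Our results concern the short side's payoffs, and do not say that stable partners are unique. Some restriction is needed for a general statement about the long side's ranks, since the long side also does well when preferences are aligned. It would be interesting to identify the distributions under which most agents have a unique stable partner. Finally, one could ask for an extension to firms that hire several workers and have substitutable preferences. The main obstacle is to find an analogue of Claim~\ref{chains} for a firm that holds several contracts.

\begin{thebibliography}{99}

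\bibitem[Ashlagi et~al.(2021)]{abstz2021}
Ashlagi, I., Braverman, M., Saberi, A., Thomas, C., and Zhao, G. 2021.
Tiered random matching markets: Rank is proportional to popularity.
In \emph{12th Innovations in Theoretical Computer Science Conference}.

\bibitem[Ashlagi et~al.(2017)]{akl2017}
Ashlagi, I., Kanoria, Y., and Leshno, J.~D. 2017.
Unbalanced random matching markets: The stark effect of competition.
\emph{Journal of Political Economy}, \textbf{125}(1), 69--98.

\bibitem[Boudreau and Knoblauch(2010)]{bk2010}
Boudreau, J.~W., and Knoblauch, V. 2010.
Marriage matching and intercorrelation of preferences.
\emph{Journal of Public Economic Theory}, \textbf{12}(3), 587--602.

\bibitem[Cai and Thomas(2019)]{ct2019}
Cai, L., and Thomas, C. 2019.
The short-side advantage in random matching markets.
arXiv:1910.04406.

\bibitem[Clarkson and Shor(1989)]{cs1989}
Clarkson, K.~L., and Shor, P.~W. 1989.
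Applications of random sampling in computational geometry, II.
\emph{Discrete \& Computational Geometry}, \textbf{4}, 387--421.

\bibitem[Crawford and Knoer(1981)]{ck1981}
Crawford, V.~P., and Knoer, E.~M. 1981.
Job matching with heterogeneous firms and workers.
\emph{Econometrica}, \textbf{49}(2), 437--450.

\bibitem[Demange and Gale(1985)]{dg1985}
Demange, G., and Gale, D. 1985.
The strategy structure of two-sided matching markets.
\emph{Econometrica}, \textbf{53}(4), 873--888.

\bibitem[Gale and Shapley(1962)]{gs1962}
Gale, D., and Shapley, L.~S. 1962.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, \textbf{69}(1), 9--15.

\bibitem[Gale and Sotomayor(1985)]{gs1985}
Gale, D., and Sotomayor, M. 1985.
Some remarks on the stable matching problem.
\emph{Discrete Applied Mathematics}, \textbf{11}(3), 223--232.

\bibitem[Gimbert et~al.(2019)]{gmm2019}
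Gimbert, H., Mathieu, C., and Mauras, S. 2019.
Two-sided matching markets with correlated random preferences.
arXiv:1904.03890.

\bibitem[Hassidim and Romm(2014)]{hr2014}
Hassidim, A., and Romm, A. 2014.
An approximate ``law of one price'' in random assignment games.
arXiv:1404.6103.

\bibitem[Hatfield and Milgrom(2005)]{hm2005}
Hatfield, J.~W., and Milgrom, P.~R. 2005.
Matching with contracts.
\emph{American Economic Review}, \textbf{95}(4), 913--935.

\bibitem[Kanoria et~al.(2020)]{kmq2020}
Kanoria, Y., Min, S., and Qian, P. 2020.
The competition for partners in matching markets.
arXiv:2006.14653.

\bibitem[Kanoria et~al.(2018)]{kss2018}
Kanoria, Y., Saban, D., and Sethuraman, J. 2018.
Convergence of the core in assignment markets.
\emph{Operations Research}, \textbf{66}(3), 620--636.

\bibitem[Kelso and Crawford(1982)]{kc1982}
Kelso, A.~S., and Crawford, V.~P. 1982.
Job matching, coalition formation, and gross substitutes.
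\emph{Econometrica}, \textbf{50}(6), 1483--1504.

\bibitem[Lee(2016)]{lee2016}
Lee, S. 2016.
Incentive compatibility of large centralized matching markets.
\emph{Review of Economic Studies}, \textbf{84}(1), 444--463.

\bibitem[Mauras et~al.(2025)]{mpv2025}
Mauras, S., Pra{\l}at, P., and Vetta, A. 2025.
A direct proof of the short-side advantage in random matching markets.
arXiv:2501.05574.

\bibitem[Mo(1988)]{mo1988}
Mo, J.-P. 1988.
Entry and structures of interest groups in assignment games.
\emph{Journal of Economic Theory}, \textbf{46}(1), 66--96.

\bibitem[Pittel(1989)]{pittel1989}
Pittel, B. 1989.
The average number of stable matchings.
\emph{SIAM Journal on Discrete Mathematics}, \textbf{2}(4), 530--549.

\bibitem[Pittel(2019)]{pittel2019}
Pittel, B. 2019.
On likely solutions of the stable matching problem with unequal numbers of men and women.
\emph{Mathematics of Operations Research}, \textbf{44}(1), 122--146.

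\bibitem[Potukuchi and Singh(2024)]{ps2024}
Potukuchi, A., and Singh, S. 2024.
Unbalanced random matching markets with partial preferences.
arXiv:2402.09667.

\bibitem[Roth(1984)]{roth1984}
Roth, A.~E. 1984.
Stability and polarization of interests in job matching.
\emph{Econometrica}, \textbf{52}(1), 47--57.

\bibitem[Shapley and Shubik(1971)]{ss1971}
Shapley, L.~S., and Shubik, M. 1971.
The assignment game I: The core.
\emph{International Journal of Game Theory}, \textbf{1}(1), 111--130.

\bibitem[Wang(2026)]{wang2026}
Wang, B. 2026.
Random matching markets with correlated preferences.
arXiv:2603.24526.

\bibitem[Wilson(1972)]{wilson1972}
Wilson, L.~B. 1972.
An analysis of the stable marriage assignment algorithm.
\emph{BIT Numerical Mathematics}, \textbf{12}(4), 569--575.

\end{thebibliography}

\end{document}
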